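\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newenvironment{proof}{\par\noindent{\bf Proof:\,}}{\hspace*{\fill}\rule{1.2ex}{1.2ex}\par\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Optimal Regularity of the Heat Flow on Finsler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{}

We determine the H\"older exponent of the derivative for solutions to the nonlinear heat equation on a smooth Finsler space $(M,F,m)$.
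Ohta and Sturm \cite{OS} proved that solutions are $\cC^{1,\alpha}$ for some unspecified $\alpha>0$, and gave a solution which is $\cC^{1,1}$ but not $\cC^2$.
As far as we know, later work (see, e.g., \cite{Oh}, \cite{CM}, \cite{An}) has neither identified the exponent nor decided whether $\cC^{1,1}$ always holds.
The answer is given by the \emph{Liouville exponent} $\alpha(x)$, the slowest rate at which the derivative of a nonaffine harmonic function on the tangent space $T_xM$ can grow:
\begin{itemize}
\item In every dimension, for $0<\beta\le1$, the interior $\cC^{1,\beta}$-estimate at $x$ holds if $\beta<\alpha(x)$ and fails if $\beta>\alpha(x)$ (Theorem \ref{th:main}).
\item On surfaces,
\[ \alpha(x)=\frac1{\sqrt{\lambda_4(x)}-1}, \]
where $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ are the periodic eigenvalues of
\[ -(h^2\phi')'=\lambda\,h(h''+h)\,\phi,\qquad h(\theta)=F^*\big(x,(\cos\theta,\sin\theta)\big). \]
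Solutions are $\cC^{1,\beta}$ even at the endpoint $\beta=\inf\alpha$, provided it lies in $(0,1)$, and near each point $x$ there is a solution whose derivative vanishes at $x$ exactly to order $\alpha(x)$ (Theorem \ref{th:surf}).
\end{itemize}
Thus solutions are $\cC^{1,1}$ on Randers surfaces with nowhere vanishing one-form. On the other hand, $\cC^{1,1}$ fails for structures arbitrarily close to Riemannian ones, and in no dimension $n\ge2$ is there an exponent valid for all Finsler structures.
For $n\ge3$, a reversible, nearly Riemannian structure has $\cC^{1,1}$-regularity only if it is Riemannian.
One might expect the surface formula, minimized over planes, to give $\alpha(x)$ in general. We disprove this for every $n\ge3$.
We do not obtain a closed formula or the endpoint for $n\ge3$, and we do not decide $\cC^{1,1}$-regularity when $\alpha(x)=1$.

\section{Finsler Spaces}

\subsection{The Heat Equation}

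Let $M$ be a smooth manifold of dimension $n\ge2$ and $m$ a measure on $M$ with smooth positive density.
The \emph{Finsler structure} $F:TM\to\R_+$ is positively homogeneous, it is smooth and positive off the zero section, and the Hessian $g(x,\xi)$ of $F^2(x,\cdot)/2$ is positive-definite for $\xi\ne0$.
We do not assume that $F$ is \emph{reversible}, i.e., even in $\xi$.
By a \emph{Minkowski norm} we always mean a function with these properties on a single vector space.
As in \cite{OS}, its constants $\kappa,\kappa^*\in(0,1]$ are the largest numbers with
\begin{equation}\label{eq:kappa}
\kappa^*F^2(\eta)\le\sum_{i,j}g_{ij}(\xi)\eta^i\eta^j\le\frac1\kappa F^2(\eta)\qquad(\xi\ne0).
\end{equation}
Passing to the dual norm $F^*$ interchanges $\kappa$ and $\kappa^*$ (\cite[Lemma 1.1]{OS}).

Fix $x_0\in M$ and coordinates in which $x_0=0$ and whose range contains $\overline{B_5}$.
Balls, divergences and H\"older seminorms $[\,\cdot\,]_{\beta;B}$ are the Euclidean ones. Put
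\[ m=e^{-V}dx,\qquad H(x,p)=\tfrac12e^{-V(x)}F^{*2}(x,p),\qquad A=D_pH . \]
The \emph{heat equation} $\partial_tu=\bm\Delta u$ then reads
\[ e^{-V}\partial_tu=\dv A(x,Du). \]
A \emph{local solution} is a distributional solution with $u,Du\in L^2_{\rm loc}$. It is \emph{harmonic} if it does not depend on $t$.
Minkowski spaces carry the Lebesgue measure.
Our starting point is the following result.

\begin{thm}[{\cite[Propositions 4.4, 4.5, Theorem 4.9]{OS}}]\label{th:OS}
Every local solution has a version for which $u$, $Du$ and $\partial_tu$ are locally H\"older continuous.
The function $w=\partial_tu$ is a weak solution to a linear equation $e^{-V}\partial_tw=\dv(a\,Dw)$, where $a(t,x)$ is a value of $D_p^2H(x,\cdot)$.
\end{thm}

Put $Q_r=(t_0-r^2,t_0+r^2)\times B_{4r}$.
The H\"older estimate for linear parabolic equations (see \cite{SC}) gives $\sigma\in(0,1)$ and $C$ such that, for $r\le1$,
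\begin{equation}\label{eq:nash}
r^\sigma[\partial_tu(t_0,\cdot)]_{\sigma;B_{3r}}\le C\sup_{Q_r}|\partial_tu|.
\end{equation}

\subsection{Interior Estimates}

By Theorem \ref{th:OS}, each time slice solves an elliptic equation. Namely, $x\mapsto u(t_0,\eps x)/\eps$ solves
\begin{equation}\tag{$E_\eps$}
\dv A(\eps x,Du)=f
\end{equation}
with $f(x)=\eps\,(e^{-V}\partial_tu)(t_0,\eps x)$.
The solutions to $(E_0)$ with $f=0$ are the harmonic functions on $T_{x_0}M$.
If $u$ solves $(E_\eps)$ and $\rho,\omega>0$, then the \emph{blow-up}
\begin{equation}\label{eq:blow}
v(z)=\frac{u(y+\rho z)-u(y)}{\rho\,\omega}
\quad\text{solves}\quad
\dv A(\eps y+\eps\rho z,Dv)=\frac\rho\omega f(y+\rho z).
\end{equation}

The field $A$ is Lipschitz and strongly monotone in $p$, and $|D_xA|\le C|p|$.
After decreasing $\sigma$, the following classical estimates therefore hold uniformly for all these equations. We write $f$ for the right-hand side and let $B'\Subset B$ be concentric balls.
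\begin{itemize}
\item[(R1)] $\|Dv\|_{\cC^\sigma(B')}+\|D^2v\|_{L^2(B')}\le C(\|Dv\|_{L^2(B)}+\|f\|_{L^\infty(B)})$.
\item[(R2)] If $0<c\le|Dv|\le1/c$ on $B$, then $\|D^2v\|_{\cC^\sigma(B')}$ is bounded in terms of $c$ and $\|f\|_{\cC^\sigma(B)}$.
\end{itemize}
The first is the De Giorgi--Nash theorem for the differentiated equation (\cite[Chapter 4]{LU}). The second then follows from Schauder's theory (\cite[Theorems 6.2, 9.19]{GT}).

\subsection{The Liouville Exponent}

\begin{defn}\rm
The \emph{Liouville exponent} $\alpha(F)$ of a Minkowski norm $F$ on $\R^n$ is the infimum of all $\beta>0$ for which there is a nonaffine harmonic function $v$ on $(\R^n,F)$ with $|Dv(z)|\le C(1+|z|)^\beta$.
On a Finsler space we put $\alpha(x)=\alpha(F(x,\cdot))$.
\end{defn}

This number depends neither on $m$ nor on coordinates, and it equals $1$ for Hilbert norms.
It is positive: by (R1), growth of order $\beta<\sigma$ gives $[Dv]_{\sigma;B_R}\le CR^{\beta-\sigma}\to0$ as $R\to\infty$.

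For a subspace $P\subset(\R^n)^*$, let $\alpha(P)$ be the exponent of the norm whose dual is $F^*|_P$.
If $P$ is spanned by $dz^1,\dots,dz^d$, then harmonic functions of $z^1,\dots,z^d$ for this norm are harmonic on $(\R^n,F)$. Hence
\begin{equation}\label{eq:sect}
\alpha(F)\le\alpha(P).
\end{equation}

\section{The Heat Equation -- Regularity}

Near a critical point, the time derivative and the dependence of $H$ on $x$ are lower order terms, and they disappear under blow-up.
The method goes back to Simon \cite{Si}. For the $p$-Laplacian, bounds of the type (\ref{eq:growth}) were used by Ara\'ujo, Teixeira and Urbano \cite{ATU}, and the equality of the qualitative and the quantitative exponent is proved in \cite{STU}.
The scaling in Lemma \ref{lm:holder} also appears in \cite{NT}.

Let $\mathcal S_\eps$ be the set of solutions to $(E_\eps)$ on $B_3$ with $|Du|\le1$ and $\|f\|_{\cC^\sigma(B_3)}\le1$.

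\begin{lemma}\label{lm:growth}
Let $0<\beta\le1$ and $\beta<\alpha(x_0)$. There are $\eps_0>0$ and $C$ such that
\begin{equation}\label{eq:growth}
\sup_{B_r(y)}|Du|\le C\big(|Du(y)|+r^\beta\big)
\end{equation}
for all $\eps\le\eps_0$, $u\in\mathcal S_\eps$, $y\in B_1$ and $r\in(0,1]$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps_j\to0$, $u_j\in\mathcal S_{\eps_j}$ and $y_j\in B_1$ such that
\[ \Theta_j(r):=\frac{\omega_j(r)}{|Du_j(y_j)|+r^\beta},\qquad\text{where }\ \omega_j(r):=\sup_{B_r(y_j)}|Du_j|, \]
exceeds $j$ somewhere in $(0,1]$.
The function $\Theta_j$ is continuous and $\Theta_j(1)\le1$. Let $r_j$ be the largest radius with $\Theta_j(r_j)=j$, so that $\Theta_j\le j$ on $[r_j,1]$.

Take $L\ge1$ and radii $\rho_j\in[r_j,1]$ with $\Theta_j(\rho_j)\ge j/L$. (The choice $L=1$, $\rho_j=r_j$ suffices here; the general case is for the Appendix.) Then
\begin{equation}\label{eq:small}
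\rho_j\le\rho_j^\beta\le\frac Lj\,\omega_j(\rho_j)\le\frac Lj.
\end{equation}
Let $v_j$ be the blow-up (\ref{eq:blow}) of $u_j$ with $y=y_j$, $\rho=\rho_j$, $\omega=\omega_j(\rho_j)$. It satisfies
\[ |Dv_j(0)|\le\frac Lj,\qquad\sup_{B_1}|Dv_j|=1,\qquad\sup_{B_R}|Dv_j|\le LR^\beta\quad(1\le R\le1/\rho_j). \]
By (\ref{eq:small}), the right-hand side of its equation tends to $0$ in $\cC^\sigma$.
By (R1), a subsequence converges in $\cC^1_{\rm loc}(\R^n)$ to a harmonic function $v$ on $T_{x_0}M$ with
\begin{equation}\label{eq:limit}
v(0)=0,\quad Dv(0)=0,\quad\sup_{B_1}|Dv|=1,\quad\sup_{B_R}|Dv|\le LR^\beta\quad(R\ge1).
\end{equation}
Such a function is not affine, which contradicts $\beta<\alpha(x_0)$.
\end{proof}

\begin{lemma}\label{lm:holder}
Let $0<\beta\le1$. If $u\in\mathcal S_\eps$ satisfies $(\ref{eq:growth})$ for all $y\in B_1$ and $r\in(0,1]$, then $[Du]_{\beta;B_1}\le C'$ with $C'$ independent of $u$ and $\eps$.
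\end{lemma}

\begin{proof}
Let $y\in B_1$ with $\omega:=|Du(y)|>0$, and blow up with $\rho=\omega^{1/\beta}/2$.
Then $|Dv(0)|=1$, $|Dv|\le2C$ on $B_2$, and $\rho/\omega\le1$.
By (R1) we have $|Dv|\ge1/2$ on a ball of fixed radius around $0$, so (R2) bounds $D^2v(0)$. That is,
\[ |D^2u|\le C''|Du|^{1-1/\beta}\qquad\text{on }B_1\cap\{Du\ne0\}. \]
The continuous map $|Du|^{1/\beta-1}Du$ thus has bounded derivative off its zero set, and so it is Lipschitz on $B_1$.
Now compose it with the $\beta$-H\"older map $p\mapsto|p|^{\beta-1}p$.
\end{proof}

\begin{thm}[Regularity Threshold]\label{th:main}
Let $0<\beta\le1$.
\begin{itemize}
\item[\rm(i)] If $\beta<\alpha(x_0)$, then there are $r_0>0$ and $C$ such that
\begin{equation}\label{eq:main}
r^\beta[Du(t_0,\cdot)]_{\beta;B_r}\le C\sup_{Q_r}\big(|Du|+r|\partial_tu|\big)
\end{equation}
for all $r\le r_0$ and all local solutions on $Q_r$.
In particular, every local solution is $\cC^{1,\beta}$ in $x$ near $x_0$, locally uniformly in $t$.
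\item[\rm(ii)] If $\beta>\alpha(x_0)$, then no such $r_0$ and $C$ exist, even for harmonic functions.
Moreover, there is a harmonic function on a ball in $T_{x_0}M$ which is not $\cC^{1,\beta}$ near the center.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $N\in(0,\infty)$ be the supremum in (\ref{eq:main}).
By (\ref{eq:nash}), the function $x\mapsto u(t_0,rx)/(CNr)$ belongs to $\mathcal S_r$ for a suitable $C$. Apply the two lemmas.

(ii) Choose $\beta_0<\beta_1<\beta$ and a nonaffine harmonic function $v$ on $T_{x_0}M$ whose derivative has growth of order $\beta_0$.
Put $o(r)=\osc_{B_r}Dv$ and fix $r_1$ with $o(r_1)>0$.
Since $o(r)/r^{\beta_1}\to0$ as $r\to\infty$, there are $R_j\to\infty$ such that the minimum of this quotient on $[r_1,R_j]$ is attained at $R_j$.
The functions $(v(R_jz)-v(0))/(R_j\,o(R_j))$ have uniformly bounded derivatives on $B_1$.
By (R1) they subconverge in $\cC^1_{\rm loc}(B_1)$ to a harmonic function $\bar v$ with $\osc_{B_r}D\bar v\ge r^{\beta_1}$ for all $r<1$. This proves the second claim.

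Dilate $\bar v$ so that it is defined on $B_6$. Let $u_r$ solve $(E_r)$ on $B_5$ with $f=0$ and boundary values $\bar v$.
Strong monotonicity gives $\|Du_r-D\bar v\|_{L^2(B_5)}\le Cr$, so $u_r\to\bar v$ in $\cC^1(\overline{B_4})$ by (R1).
If (\ref{eq:main}) held for the harmonic functions $u_r(\cdot/r)$, then $[Du_r]_{\beta;B_1}$ would be bounded, and $[D\bar v]_{\beta;B_1}$ would be finite.
\end{proof}

\begin{remark}\rm
(1) Since $u$ is locally Lipschitz in $t$, interpolation shows that $Du$ in (i) is H\"older continuous in $t$ with exponent $\beta/(1+\beta)$.

(2) For $\beta<1$, part (i) remains true under the Lipschitz dependence on $x$ assumed in \cite[Theorem 4.9]{OS}, provided $D_p^2H$ is continuous for $p\ne0$.
Indeed, Lemma \ref{lm:growth} uses only (R1). In Lemma \ref{lm:holder}, $W^{2,q}$-estimates replace (R2) and bound $[Du]_\beta$ on a ball around $y$ of radius comparable to $|Du(y)|^{1/\beta}$. Larger distances are covered by (\ref{eq:growth}).
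\end{remark}

\section{The Heat Equation -- Singular Solutions}

We next transplant homogeneous solutions from $T_{x_0}M$ to $M$. Compare the construction of minimal surfaces with a given tangent cone in \cite{CHS}.
The proof is a version of the Lyapunov--Perron construction of stable manifolds.

\begin{thm}[Prescribed Singularities]\label{th:real}
Let $v$ be a harmonic function on $T_{x_0}M$ which is positively homogeneous of degree $\gamma>1$, with $Dv\ne0$ almost everywhere.
Then there is a harmonic function $u$ on a neighborhood of $x_0$ in $M$ such that $r^{-\gamma}u(r\,\cdot)\to v$ in $\cC^1_{\rm loc}(\R^n)$ as $r\to0$.
\end{thm}

\begin{proof}
We work in $H^1(B_1)$, with norm $\|\cdot\|$.
Let $P_\eps g$ be the solution to $(E_\eps)$ with $f=0$ and $P_\eps g-g\in H^1_0(B_1)$, and put $T_\eps g=2^\gamma(P_\eps g)(\cdot/2)$.
Then $T_\eps g$ solves $(E_{\eps/2})$ with $f=0$, and $T_0v=v$.
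By strong monotonicity, $T_\eps$ is Lipschitz and
\begin{equation}\label{eq:Teps}
\|T_\eps g-T_0g\|\le C\eps\|g\|.
\end{equation}
By (R1), $T_\eps$ maps bounded sets to relatively compact sets.

Define $P'$ and $S$ in the same way as $P_0$ and $T_0$, but for the linear equation $\dv(a\,D\psi)=0$ with $a=D_p^2H(0,Dv)$.
The operator $S$ is compact by the Caccioppoli inequality and Rellich's theorem. We claim that
\begin{equation}\label{eq:diff}
T_0(v+\phi)=v+S\phi+o(\|\phi\|)\qquad\text{as }\phi\to0.
\end{equation}
Let $0\ne\phi_j\to0$. The functions $\psi_j=(P_0(v+\phi_j)-v)/\|\phi_j\|$ are bounded in $H^1$ and solve $\dv(a_jD\psi_j)=0$ with
\[ a_j=\int_0^1D_p^2H\big(0,Dv+s\|\phi_j\|D\psi_j\big)\,ds. \]
Since $Dv\ne0$ almost everywhere, $a_j\to a$ boundedly in measure.
Along a subsequence, $\phi_j/\|\phi_j\|\rightharpoonup\phi$ and $\psi_j\rightharpoonup\psi$, and it follows that $\psi=P'\phi$.
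The Caccioppoli inequality for $\dv(a_jD(\psi_j-\psi))=\dv((a-a_j)D\psi)$ gives $\psi_j\to\psi$ in $H^1(B_{1/2})$.
As $S\phi_j/\|\phi_j\|\to S\phi$ by compactness, (\ref{eq:diff}) follows.

Choose $\mu\in(1/2,1)$ such that $S$ has no spectrum of modulus $\mu$. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for the inside and the outside of this circle.
Put $G_k=S^{k-1}\Pi_-$ for $k\ge1$ and $G_k=-S^{k-1}\Pi_+$ for $k\le0$, where $S$ is inverted on the range of $\Pi_+$.
Then $\Lambda:=\sum_{k\in\Z}\mu^{-k}\|G_k\|<\infty$.
Let $\mathcal K$ be the set of sequences $(e_k)_{k\ge0}$ with $\|e_k\|\le\eta\mu^k$. For such a sequence,
\[ \phi_k:=\sum_{l\ge0}G_{k-l}e_l\qquad\text{satisfies}\qquad\phi_{k+1}=S\phi_k+e_k,\quad\|\phi_k\|\le\Lambda\eta\mu^k. \]
With $\eps_k=2^{-k}\eps$ we define
\[ \tilde e_k:=T_{\eps_k}(v+\phi_k)-v-S\phi_k . \]
If $\eta$ is small, then (\ref{eq:Teps}) and (\ref{eq:diff}) give $\|\tilde e_k\|\le C\eps2^{-k}+\eta\mu^k/2$.
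So for small $\eps$, the map $(e_k)\mapsto(\tilde e_k)$ sends the convex set $\mathcal K$ to itself.
In the product topology it is continuous and has relatively compact image. By the Schauder--Tychonoff theorem it has a fixed point.

For this fixed point, $g_k=v+\phi_k$ satisfies $g_{k+1}=T_{\eps_k}g_k$.
Hence for $k\ge1$ the function $g_k$ solves $(E_{\eps_k})$ with $f=0$, and so $g_{k+1}=2^\gamma g_k(\cdot/2)$.
Therefore $u=\eps_1^\gamma g_1(\cdot/\eps_1)$ is harmonic on $B_{\eps_1}$, and $\eps_k^{-\gamma}u(\eps_k\,\cdot)=g_k\to v$.
By (R1) the convergence holds in $\cC^1_{\rm loc}(B_1)$, and the claim follows from the homogeneity of $v$.
\end{proof}

\section{Finsler Surfaces}

In this chapter $n=2$. We use the hodograph method, by which Iwaniec and Manfredi \cite{IM} and Aronsson \cite{Ar} described the critical points of $p$-harmonic functions.
For the standard facts on quasiregular maps we refer to \cite[Chapters 3, 5]{AIM}.

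\subsection{A Hill Equation}

Let $F$ be a Minkowski norm on $\R^2$, $H=F^{*2}/2$ and $h(\theta)=F^*(\cos\theta,\sin\theta)$. Then $h''+h>0$.
Let $0=\lambda_0<\lambda_1\le\cdots$ be the $2\pi$-periodic eigenvalues of
\begin{equation}\label{eq:SL}
-(h^2\phi')'=\lambda\,h(h''+h)\,\phi .
\end{equation}
This is the planar Hilbert--Brunn--Minkowski operator of \cite{KM}. Its invariance and self-duality, recalled below, are known (\cite{KM}, \cite{Mi2}).
For reversible norms Milman \cite{Mi1} proved $\lambda_3\le4$; here the relevant eigenvalue is $\lambda_4$.

Parametrize the unit circle $\Gamma=(\cos\theta,\sin\theta)/h$ of $F^*$ by $s\in\R/\ell\Z$, where $ds=d\theta/h^2$. Then
\[ \det(\Gamma,\dot\Gamma)=1,\qquad\ddot\Gamma=-Q\Gamma,\qquad Q=h^3(h''+h), \]
and (\ref{eq:SL}) becomes $\ddot\phi+\lambda Q\phi=0$. So the eigenvalues are invariant under linear changes of coordinates.
The unit circle $DH(\Gamma)$ of $F$ is $\dot\Gamma$ rotated by a right angle. Its parameter and potential are thus $ds^*=Q\,ds$ and $Q^*=1/Q$.
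The map $\phi\mapsto\dot\phi$ now shows that \emph{$F$ and $F^*$ have the same eigenvalues}.

By the oscillation theorem (\cite[Chapter 8, Theorem 3.1]{CL}), we have $\lambda_{2j}<\lambda_{2j+1}$, and the eigenfunctions for $\lambda_{2j-1}$ and $\lambda_{2j}$ have exactly $2j$ zeros.
The same holds for the eigenvalue problem on each covering circle $\R/d\ell\Z$.
The components of $\Gamma$ show that $\lambda_1=\lambda_2=1$.
We put $k_i=\sqrt{\lambda_i}$ and choose eigenfunctions $\phi_i$ orthonormal in $L^2(Q\,ds)$.

\subsection{The Hodograph Transform}

Write $p=e^\tau\Gamma(s)$.
Differentiating $H(\Gamma)=1/2$ shows that $D^2H=\mathrm{diag}(1,Q)$ in the basis $(\Gamma,\dot\Gamma)$. Hence for a function $w(p)$,
\begin{equation}\label{eq:L}
\mathcal Lw:=\tr\big((D^2H)^{-1}D^2w\big)=e^{-2\tau}\big(w_{\tau\tau}+Q^{-1}w_{ss}\big).
\end{equation}
If $p=Dv(z)\ne0$ is locally invertible, then the \emph{Legendre transform} $w(p)=z\cdot p-v(z)$ satisfies $Dw=z$ and $D^2w=(D^2v)^{-1}$.
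Since $\tr N^{-1}=\tr N/\det N$ for $(2\times2)$-matrices,
\begin{equation}\label{eq:hodo}
\tr\big(D^2H(Dv)\,D^2v\big)=Q\,\det(D^2v)\,\mathcal Lw .
\end{equation}

Let $\phi$ be an eigenfunction on $\R/d\ell\Z$ with eigenvalue $k^2>0$ and $2j$ zeros. Then $w=e^{k\tau}\phi(s)$ solves $\mathcal Lw=0$.
In the basis dual to $(\Gamma,\dot\Gamma)$, the derivative $Dw$ has components $e^{(k-1)\tau}(k\phi,\dot\phi)\ne0$.
The basis turns $d$ times and the pair $(k\phi,\dot\phi)$ turns $-j$ times. Thus
\begin{equation}\label{eq:wind}
\text{$Dw$ has winding number $d-j$ along the curves $\tau=\mathrm{const}$.}
\end{equation}
We write $w_i=e^{k_i\tau}\phi_i$.

\begin{thm}[Liouville Theorem]\label{th:liou}
For every Minkowski norm on $\R^2$ we have $\alpha(F)=1/(k_4-1)$. Moreover:
\begin{itemize}
\item[\rm(i)] There is a harmonic function which is homogeneous of degree $1+\alpha(F)$ and has no critical point other than $0$.
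\item[\rm(ii)] Let $v\not\equiv0$ be harmonic with $v(0)=0$, $Dv(0)=0$ and $|Dv|\le C(1+|z|)^{\alpha(F)}$.
Then $Dv$ is a sense-reversing $K$-quasiconformal homeomorphism of the plane with $K=K(F)$, and the Legendre transform of $v$ is $c_3w_3+c_4w_4$ for some $c_3,c_4\in\R$.
\end{itemize}
\end{thm}

\begin{proof}
For $k=k_4>1$ and $\phi=\phi_4$, a computation in the basis $(\Gamma,\dot\Gamma)$ gives
\[ \det D^2w_4=-(k-1)^2e^{2(k-2)\tau}\big(k^2Q\phi^2+\dot\phi^2\big)<0 . \]
So $Dw_4$ is a local diffeomorphism of $\R^2\setminus\{0\}$, homogeneous of degree $k_4-1$.
Its winding number is $-1$ by (\ref{eq:wind}), and hence it is a diffeomorphism.
The Legendre transform of $w_4$ is $\cC^1$ and homogeneous of degree $k_4/(k_4-1)$. It is harmonic off $0$ by (\ref{eq:hodo}), and on $\R^2$ because its derivative is bounded near $0$.
This proves $\alpha(F)\le1/(k_4-1)$, and (i) will follow from the reverse inequality.

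Let $v$ be nonaffine and harmonic, of polynomial growth.
By (R1) we have $v\in H^2_{\rm loc}$. Almost everywhere, either $D^2v=0$ or $\tr(D^2H(Dv)D^2v)=0$, and therefore $|D^2v|^2\le-C\det D^2v$.
Thus $\partial_1v-i\partial_2v$ is $K$-quasiregular. By Stoilow's theorem it equals $\Phi\circ\chi$, with $\Phi$ entire and $\chi$ a $K$-quasiconformal homeomorphism of the plane.
Since $|\chi(z)|\ge c|z|^{1/K}$ for large $z$, the function $\Phi$ is a polynomial, of some degree $d\ge1$.

For large $\tau_0$, the map $Dv$ is therefore a connected $d$-fold covering over $\{\tau>\tau_0\}$.
So $z$ and $w=z\cdot p-v(z)$ are functions of $(\tau,s)\in(\tau_0,\infty)\times\R/d\ell\Z$. Here $|z|\to\infty$ as $\tau\to\infty$, $|z|\le Ce^{K\tau}$, and $z$ has winding number $-1$ in $s$.
Local inverses of $Dv$ are quasiconformal. Hence $Dw=z$, $w\in H^2_{\rm loc}$ and $\mathcal Lw=0$ almost everywhere, so that $w$ is smooth.

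Expand $w(\tau,\cdot)$ in the eigenfunctions on $\R/d\ell\Z$.
By (\ref{eq:L}), the coefficient belonging to an eigenvalue $k^2>0$ has the form $ce^{k\tau}+c'e^{-k\tau}$, and that of the constant function is affine in $\tau$.
As $w$ grows at most exponentially in $\tau$, only finitely many $c$ are nonzero.
The sum of the decaying terms is bounded in $\cC^1$ for large $\tau$ by interior estimates.
Since $Dw$ is unbounded, the largest $k$ with $c\ne0$ exceeds $1$, and
\[ w=e^{k\tau}\phi(s)+o(e^{k\tau}) \]
for an eigenfunction $\phi$, with the same error bound for the first derivatives in $\tau$ and $s$.
It follows that $|Dv(z)|$ is comparable to $|z|^{1/(k-1)}$ for large $z$.

By (\ref{eq:wind}), $\phi$ has $2(d+1)$ zeros. On the same circle, $\phi_4$ is an eigenfunction with $4d$ zeros.
If $d\ge2$, then $2(d+1)<4d$ and so $k<k_4$. If $d=1$, then $k\in\{k_3,k_4\}$.
In both cases $1/(k-1)\ge1/(k_4-1)$, which proves the formula for $\alpha(F)$.

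In the situation of (ii) we must have $k=k_4$, and thus $d=1$.
Then $Dv$ is a homeomorphism, the expansion is valid for all $\tau\in\R$, and $w=o(e^\tau)$ as $\tau\to-\infty$.
This leaves only the terms $w_3$ and $w_4$.
\end{proof}

\begin{thm}[Optimal Regularity on Surfaces]\label{th:surf}
Let $\Omega$ be an open subset of a Finsler surface. Then $\alpha(x)=1/(\sqrt{\lambda_4(x)}-1)$, and the following holds.
\begin{itemize}
\item[\rm(i)] If $0<\beta<1$ and $\beta\le\alpha(x)$ for all $x\in\Omega$, then the estimate $(\ref{eq:main})$ holds at every $x_0\in\Omega$. In particular, every local solution on $I\times\Omega$ is locally $\cC^{1,\beta}$ in $x$.
If $\lambda_4<4$ on $\Omega$, then the same is true for $\beta=1$.
\item[\rm(ii)] Near every $x_0\in\Omega$ there is a harmonic function $u$ with
\[ C^{-1}|x-x_0|^{\alpha(x_0)}\le|Du(x)|\le C|x-x_0|^{\alpha(x_0)}. \]
\end{itemize}
\end{thm}

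\begin{proof}
The formula is Theorem \ref{th:liou}, and (ii) follows from Theorems \ref{th:liou}(i) and \ref{th:real}.
Part (i) is contained in Theorem \ref{th:main} unless $\beta=\alpha(x_0)<1$.
We show in the Appendix that Lemma \ref{lm:growth} remains true in this case. The proof of Theorem \ref{th:main}(i) then applies unchanged.
\end{proof}

\subsection{Bounds and Examples}

Either one of the two constants in (\ref{eq:kappa}) suffices to bound the exponent from below.

\begin{prop}\label{pr:kappa}
Every Minkowski norm on $\R^2$ satisfies
\[ \lambda_4\le\frac8{\max\{\kappa,\kappa^*\}},\qquad\text{and hence}\qquad\alpha(F)\ge\sqrt{\frac{\max\{\kappa,\kappa^*\}}8}. \]
\end{prop}

\begin{proof}
By John's theorem we may assume that $|p|\le\max\{F^*(p),F^*(-p)\}\le\sqrt2\,|p|$. Then $h^2\le2$ and $D^2H\ge\kappa I$.
Since $|\dot\Gamma|^2=h^2+h'^2$,
\[ h(h''+h)=h^{-2}D^2H(\dot\Gamma,\dot\Gamma)\ge\kappa . \]
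Comparing the Rayleigh quotient of (\ref{eq:SL}) with that of $-\phi''=\lambda\phi$ gives $\lambda_4\le8/\kappa$.
The same argument for the dual norm gives $\lambda_4\le8/\kappa^*$.
\end{proof}

\begin{example}\label{ex}\rm
(i) Regularized $l^q$-norms:
Let $q\ge4$ be even and $F^{*2}(p)=\|p\|_q^2+\eps|p|^2$.
H\"older's inequality gives $D^2H(\eta,\eta)\le(q-1)F^{*2}(\eta)$, that is, $\kappa^*\ge1/(q-1)$.
For $\eps=0$ the curve $\Gamma=(x,y)$ satisfies $\dot x=-y^{q-1}$ and $\dot y=x^{q-1}$, so $Q=(q-1)(xy)^{q-2}$.
The functions $xy$ and $x^q-y^q$ have four zeros each, and they are eigenfunctions with eigenvalues $2q/(q-1)$ and $2q$.
The coefficients of (\ref{eq:SL}) converge uniformly as $\eps\to0$, so these two numbers are the limits of $\lambda_3$ and $\lambda_4$. Hence
\[ \lim_{\eps\to0}\alpha(F)=\frac1{\sqrt{2q}-1}. \]
Thus Proposition \ref{pr:kappa} is asymptotically sharp up to a factor $2$.
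Taking the same norms on $\R^n$ and using (\ref{eq:sect}), we see that $\alpha(F)$ can be arbitrarily small in every dimension $n\ge2$.

(ii) Nearly Euclidean norms:
Let $h=1+\eta$ with $\eta$ small in $\cC^2$.
At the unperturbed eigenfunction $\phi=\cos(2\theta-\theta_0)$, the first variation of the Rayleigh quotient is
\[ \frac1\pi\int_0^{2\pi}\big\{2\eta\phi'^2-4(2\eta+\eta'')\phi^2\big\}\,d\theta=\frac{24}\pi\int_0^{2\pi}\eta\cos(4\theta-2\theta_0)\,d\theta . \]
By perturbation theory for the double eigenvalue $4$, the maximum over $\theta_0$ is the first variation of $\lambda_4$. Therefore
\begin{equation}\label{eq:pert}
\alpha(F)=1-\frac6\pi\bigg|\int_0^{2\pi}\eta\,e^{-4i\theta}d\theta\bigg|+O\big(\|\eta\|_{\cC^2}^2\big).
\end{equation}
For instance, $\cC^{1,1}$-regularity fails for $h=1+\eps\cos4\theta$ with small $\eps\ne0$.

(iii) Randers norms:
Let $F(\xi)=|\xi|+c\,\xi^1$ with $0<c<1$. We claim that $\lambda_4<4$.
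By duality we may use $h=1+c\cos\theta$. For $\psi=h\phi$, the equation (\ref{eq:SL}) reads
\begin{equation}\label{eq:psi}
-\psi''-\psi=(\lambda-1)\varrho\,\psi,\qquad\varrho=\frac{h''+h}h,
\end{equation}
and its first three eigenfunctions are $h$, $\cos\theta$, $\sin\theta$.
Here $\varrho=1/h$, and they span the trigonometric polynomials of degree at most $1$.
For $\chi\ne0$ in the span of $\cos2\theta$ and $\sin2\theta$, let $\psi$ be its projection in $L^2(\varrho\,d\theta)$ to the orthogonal complement of these three functions.
Then $\int(\psi'^2-\psi^2)\le3\int\chi^2$ and
\[ \Big(\int\chi^2\Big)^2=\Big(\int\psi\chi\Big)^2<\int\varrho\psi^2\int h\chi^2=\int\varrho\psi^2\int\chi^2 . \]
The inequality is strict because $h\chi$ has degree $3$, while $\psi$ has degree $2$.
The min-max principle gives $\lambda_4-1<3$.
So on a Randers surface with nowhere vanishing one-form, all solutions are $\cC^{1,1}$ in $x$, for any smooth $m$.
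By \cite[Example 4.3]{OS}, this cannot be improved to $\cC^2$.

(iv) Symmetric norms:
Let $h$ be nonconstant and $2\pi/N$-periodic with $N\ge5$.
Then each $\chi$ as in (iii) is already orthogonal to $h$, $\cos\theta$, $\sin\theta$ in $L^2(\varrho\,d\theta)$, and $\int\varrho\chi^2=\bar\varrho\int\chi^2$, where $\bar\varrho$ is the mean of $\varrho$.
Since $\int h''/h=\int(h'/h)^2>0$, we have $\bar\varrho>1$. By (\ref{eq:psi}), $\lambda_4\le1+3/\bar\varrho<4$.
For even $N$ this gives reversible, non-Riemannian examples of $\cC^{1,1}$-regularity, arbitrarily close to the Euclidean plane.
\end{example}

\section{Higher Dimensions}

A planar solution from Theorem \ref{th:liou}(i), regarded as a function on $T_{x_0}M$, satisfies the assumptions of Theorem \ref{th:real}. This yields the following.

\begin{cor}\label{cr:plane}
For every $x_0\in M$ and every plane $P\subset T^*_{x_0}M$, there is a harmonic function $u$ near $x_0$ such that $\sup_{B_r}|Du|$ is comparable to $r^{\alpha(P)}$ as $r\to0$.
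\end{cor}

As a consequence, the last statement of Example \ref{ex}(iv) has no analogue for $n\ge3$.
The combination of spherical harmonics and interpolation used below is familiar from local rigidity problems in convex geometry.

\begin{thm}[Rigidity]
For $n\ge3$ there is $\delta=\delta(n)>0$ with the following property.
Let $F$ be reversible, and assume that each cotangent space has linear coordinates in which $\|F^{*2}-1\|_{\cC^9(S^{n-1})}\le\delta$.
Then all local solutions to the heat equation are $\cC^{1,1}$ in $x$ if and only if $F$ is Riemannian.
\end{thm}

\begin{proof}
In the Riemannian case solutions are smooth.
Otherwise, by the parallelogram law, $F^*$ is not a Hilbert norm on some three-dimensional subspace of some cotangent space.
By Corollary \ref{cr:plane} it suffices to find a plane $P$ in this subspace with $\alpha(P)<1$.

For symmetric $B$ near the identity, consider the component of $F^{*2}\circ B|_{S^2}$ in the spherical harmonics of degrees $0$ and $2$.
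As a function of $B$, it is $\cC^1$-close to the local diffeomorphism $B\mapsto|B\,\cdot|^2$.
After a linear change of coordinates we may therefore assume that $F^{*2}=1+g$ on $S^2$, where $0\ne g=\sum g_l$ contains only even degrees $l\ge4$, and $\|g\|_{\cC^9}\le C\delta$.

For $R\in SO(3)$ put $a(R)=\frac1{2\pi}\int_0^{2\pi}g\big(R(\cos\theta,\sin\theta,0)\big)e^{-4i\theta}d\theta$.
Schur's orthogonality relations and the value of the normalized spherical harmonic $Y_l^4$ on the equator give
\[ \int_{SO(3)}|a(R)|^2dR=\frac1{4\pi}\sum_l\frac{(l+3)!!\,(l-5)!!}{(l+4)!!\,(l-4)!!}\,\|g_l\|_{L^2}^2\ge c\sum_l\frac{\|g_l\|^2_{L^2}}l . \]
By (\ref{eq:pert}), some plane $P$ thus satisfies $\alpha(P)\le1-c'\|g\|_{H^{-1/2}}+C\|g\|^2_{\cC^2}$.
The Sobolev and interpolation inequalities give
\[ \|g\|_{\cC^2}^2\le C\|g\|_{H^4}^2\le C\|g\|_{H^{-1/2}}\|g\|_{H^{17/2}}\le C\delta\|g\|_{H^{-1/2}}, \]
so $\alpha(P)<1$ if $\delta$ is small.
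\end{proof}

It is natural to ask whether equality holds in (\ref{eq:sect}) for some plane.
For the $p$-Laplacian with $p>2$ close to $2$, the planar exponent is indeed optimal in every dimension \cite{Sh}; see \cite{KS} for genuinely higher-dimensional singularities when $p<2$.
For Finsler Laplacians the answer is negative, and for $n\ge4$ even the order of magnitude in Proposition \ref{pr:kappa} changes.

\begin{thm}[Planes Do Not Suffice]\label{th:nonplanar}
\mbox{}
\begin{itemize}
\item[\rm(i)] For every $n\ge3$ there are reversible Minkowski norms on $\R^n$, arbitrarily close to the Euclidean one, with $\alpha(F)<\inf_P\alpha(P)$, where $P$ runs over all planes.
\item[\rm(ii)] For every $n\ge4$ and even $q\ge4$ there is a reversible Minkowski norm on $\R^n$ with $\kappa^*\ge1/(q-1)$ and
\[ \alpha(F)\le\frac2{q-1},\qquad\inf_P\alpha(P)\ge\frac1{\sqrt{8(q-1)}} . \]
\end{itemize}
\end{thm}

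\begin{proof}
(i) Let $H=|p|^2/2+\eps G(p)$ with $G(p)=p_3^4/|p|^2$ and small $\eps>0$.
On any great circle, $h=1+\eps c^4\cos^4(\theta-\theta_0)+O(\eps^2)$ with $|c|\le1$. So (\ref{eq:pert}) gives
\[ \inf_P\alpha(P)\ge1-\tfrac34\eps-O(\eps^2). \]

By (\ref{eq:sect}) we may now assume $n=3$. Let $Y=z_3^2-(z_1^2+z_2^2)/2$ and $X=DG(DY)$.
We look for a harmonic function $|z|^\gamma y(z/|z|)$, with $y\in\cC^{2,\sigma}(S^2)$ close to $Y$ and invariant under rotations about the $z_3$-axis.
Since $DY\ne0$ on $S^2$, its Laplacian, restricted to $S^2$, depends smoothly on $(\eps,\gamma,y)$. The derivative at $(0,2,Y)$ is
\[ \dot\eps\,\dv X+5\dot\gamma\,Y+(\Delta_{S^2}+6)\dot y . \]
On invariant functions the kernel of $\Delta_{S^2}+6$ is spanned by $Y$, so the implicit function theorem gives a solution of degree $\gamma(\eps)$.
Write $\langle\cdot\rangle$ for the mean over $S^2$. As $5\langle Y^2\rangle=1$, we have $\gamma'(0)=-\langle Y\dv X\rangle$.
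Integration by parts in the unit ball and homogeneity give
\[ \langle Y\dv X\rangle=5\langle Y\,X\cdot z\rangle-2\langle G(DY)\rangle . \]
On $S^2$, with $\zeta=z_3$,
\[ Y=\frac{3\zeta^2-1}2,\qquad G(DY)=\frac{16\zeta^4}{1+3\zeta^2},\qquad X\cdot z=\frac{64\zeta^4}{(1+3\zeta^2)^2}. \]
Therefore
\[ -\gamma'(0)=\int_0^1\bigg\{\frac{128\zeta^4}{1+3\zeta^2}-\frac{320\zeta^4}{(1+3\zeta^2)^2}\bigg\}d\zeta=\frac{608\pi}{27\sqrt3}-40=0.844\ldots>\frac34 . \]
Since $\alpha(F)\le\gamma(\eps)-1$, the claim follows.

(ii) Write $p=(p',p'')\in\R^2\times\R^{n-2}$ and put
\[ H_\eps(p)=\tfrac12\big(|p'|^q+|p''|^q\big)^{2/q}+\tfrac\eps2|p|^2 . \]
H\"older's inequality gives $D^2H_\eps(\eta,\eta)\le2(q-1)H_\eps(\eta)$. So $\kappa^*\ge1/(q-1)$ for the norm and for all its planes, and the bound for $\alpha(P)$ follows from Proposition \ref{pr:kappa}.

For the other bound we may assume $n=4$. We construct a subsolution in the cone $\{a>b\}$, where $a=|z'|$ and $b=|z''|$.
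Put $\beta=2/(q-1)$, $\gamma=1+\beta$, $\nu=2+\beta=\beta q$, and $\bm\Delta_\eps u=\dv DH_\eps(Du)$.
For $w=a^\gamma-b^\gamma$ we find $DH_0(Dw)=\gamma(a^\nu+b^\nu)^{2/q-1}(az',-bz'')$ and
\[ \bm\Delta_0w=\gamma(a^\nu+b^\nu)^{2/q-2}\big\{(1+\beta)(a^{\nu+1}-b^{\nu+1})-3(a^\nu b-ab^\nu)\big\}. \]
For $a=e^y$, $b=e^{-y}$ and $y\ge0$, the expression in braces equals
\[ 2(1+\beta)\sinh\big((3+\beta)y\big)-6\sinh\big((1+\beta)y\big)\ge2\beta\sinh\big((1+\beta)y\big), \]
because $(\sinh s)/s$ increases for $s>0$. It is also positive for $b=0$.
Hence $\bm\Delta_0w\ge c(a-b)$ on $\Sigma:=S^3\cap\{a\ge b\}$ for some $c>0$.

To remove the singularity of $w$ at $b=0$, put
\[ w_\delta=(a^2+\delta^2b^2)^{\gamma/2}-(b^2+\delta^2a^2)^{\gamma/2}. \]
Near $b=0$ on $\Sigma$, with $\rho=(b^2+\delta^2)^{1/2}$, we have $D_{z''}w_\delta=O(\rho^\beta)$, $D^2_{z''}w_\delta=O(\rho^{\beta-1})$ and $D_{z'}D_{z''}w_\delta=O(1)$. The $z'$-derivatives of $w_\delta-a^\gamma$ up to order two are $O(\delta^\gamma)$.
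The blocks of $D^2H_0$ are $I+O(|p''|^q)$, $O(|p''|^{q-1})$ and $O(|p''|^{q-2})$.
Since $\beta(q-1)=2$, this gives $\bm\Delta_0w_\delta=\gamma^2a^{\gamma-2}+O(\rho)$, which is positive for small $b$ and $\delta$.
On the rest of $\Sigma$, $\bm\Delta_0w_\delta\to\bm\Delta_0w$ in $\cC^1$, and both functions vanish on $\{a=b\}$ by symmetry.
So for a small fixed $\delta$ we have $\bm\Delta_0w_\delta\ge c'(a-b)$ on $\Sigma$.
The Euclidean Laplacian of $w_\delta$ is smooth on $\Sigma$ and vanishes on $\{a=b\}$. Hence $\bm\Delta_\eps w_\delta\ge0$ in $\{a>b\}$ for small $\eps>0$.

Let $u$ solve $\bm\Delta_\eps u=0$ in $B_1$ with boundary values $w_\delta$.
By uniqueness, $u$ is even, and it changes sign when $z'$ and $z''$ are interchanged. Thus $Du(0)=0$ and $u=0$ on $\{a=b\}$.
The comparison principle in $B_1\cap\{a>b\}$ gives $u(z',0)\ge(1-\delta^\gamma)|z'|^{1+\beta}$.
So $u$ is not $\cC^{1,\beta'}$ for any $\beta'>\beta$, and Theorem \ref{th:main}(i) yields $\alpha(F)\le\beta$.
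\end{proof}

\begin{remark}\rm
For $n\ge3$ we do not know whether $\alpha(F)$ is bounded below by a power of $\kappa\kappa^*$.
Linear theory alone cannot give such a bound, since the De Giorgi--Nash exponent can be exponentially small in the ellipticity ratio \cite{Gu}.
Nor do we know whether, for $n\ge3$, the failure of the estimate in Theorem \ref{th:main}(ii) is always witnessed by a single solution on $M$. It is so for Minkowski spaces, and whenever Theorem \ref{th:real} applies with $\gamma<1+\beta$.
\end{remark}

\section{Appendix}

\subsection{Proof of the growth bound at the endpoint on surfaces}

Let $n=2$ and $\beta=\alpha(x_0)<1$, and assume that $\alpha\ge\beta$ near $x_0$. We prove that the conclusion of Lemma \ref{lm:growth} holds.
Suppose that it fails, and keep the notation of the proof of that lemma.
Fix a large number $L$. For $j>L$ let $R_j$ be the smallest $r>r_j$ with $\Theta_j(r)=j/L$. Then $\Theta_j\ge j/L$ on $[r_j,R_j]$, and so
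\begin{equation}\label{eq:omega}
\omega_j(r_j)\ge L\Big(\frac{r_j}{R_j}\Big)^\beta\omega_j(R_j),\qquad
\omega_j(\rho)\ge\Big(\frac\rho{R_j}\Big)^\beta\omega_j(R_j)\quad(r_j\le\rho\le R_j).
\end{equation}
We will contradict the first inequality by means of an almost conserved flux. The constants $C_0,C_1,C_2$ depend only on $H(0,\cdot)$, and in particular not on $L$.

Let $H_j=H(\eps_jy_j,\cdot)$. We apply the previous notation for planes to the dual norm $\sqrt{2H_j}$.
Passing to a subsequence, we may assume that its eigenfunctions $\phi_3,\phi_4$ converge smoothly, as functions of $\theta$, to an orthonormal pair for $H(0,\cdot)$. We use this pair to define $w_3$ and $w_4$ in the limit.

\medskip\noindent\emph{The blow-up limits.}
For any choice of $\rho_j\in[r_j,R_j]$, the blow-ups $v_j$ subconverge to a function $v$ satisfying (\ref{eq:limit}). Theorem \ref{th:liou}(ii) applies to $v$.
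A $K$-quasiconformal homeomorphism fixing $0$ has comparable maximum and minimum modulus on each circle around $0$, and the same holds for its inverse.
Hence $|Dv|$ is comparable to $1$ on $\partial B_1$, and so is $|c_3Dw_3+c_4Dw_4|$ on $\{\tau=0\}$. Therefore
\begin{equation}\label{eq:c34}
C_0^{-1}\le\max\{|c_3|,|c_4|\}\le C_0 .
\end{equation}
By (R2), $v_j\to v$ in $\cC^2$ near $\partial B_1$.
As the $\rho_j$ were arbitrary, there are $c>0$ and $C$ such that, for large $j$ and all $\rho\in[r_j,R_j]$,
\begin{equation}\label{eq:ann}
|Du_j|\ge c\,\omega_j(\rho),\qquad|D^2u_j|\le C\,\omega_j(\rho)/\rho\qquad\text{on }\partial B_\rho(y_j).
\end{equation}

\medskip\noindent\emph{The flux.}
For $i\in\{3,4\}$, let $k=k_i$ and $Z=e^{-k\tau}\phi_i(s)$, both taken with respect to $H_j$. Then $\mathcal LZ=0$.
Given a $\cC^2$-function $v(z)$ without critical points, write $Dv=p=e^\tau\Gamma(s)$ and $w=z\cdot p-v$, and define a one-form on the $z$-plane by
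\[ \vartheta[v]=Q\,\big(Z\,z\cdot p-wZ_\tau\big)\,ds-\big(Z\,e^\tau z\cdot\dot\Gamma-wZ_s\big)\,d\tau . \]
Where $\det D^2v\ne0$, we have $z\cdot p=w_\tau$ and $e^\tau z\cdot\dot\Gamma=w_s$.
Since $e^{2\tau}d\tau\wedge ds=\det(D^2v)\,dz^1\wedge dz^2$, the formulas (\ref{eq:L}) and (\ref{eq:hodo}) give
\begin{equation}\label{eq:dtheta}
d\vartheta[v]=QZe^{2\tau}\mathcal Lw\;d\tau\wedge ds=Z(Dv)\,\tr\big(D^2H_j(Dv)D^2v\big)\,dz^1\wedge dz^2 .
\end{equation}
The form $\vartheta[v]$ is the pullback of a smooth form under the $\cC^1$-map $z\mapsto(z,v,Dv)$. So Stokes' theorem applies to it, and the outer terms of (\ref{eq:dtheta}) depend continuously on the $2$-jet of $v$. They therefore agree also where $\det D^2v=0$.

For $\rho\in[r_j,R_j]$ put
\[ I_j(\rho)=\int_{\partial B_\rho}\vartheta\big[u_j(y_j+\cdot)-u_j(y_j)\big]. \]
By homogeneity, $I_j(\rho_j)=\rho_j\,\omega_j(\rho_j)^{1-k}\int_{\partial B_1}\vartheta[v_j]$.
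For a limit $v$, the form $\vartheta[v]$ is closed and the curve $Dv(\partial B_1)$ has winding number $-1$. Hence the last integral converges to
\[ -\int_0^\ell Q\,(Zw_\tau-wZ_\tau)\,ds=-2k_ic_i,\qquad w=c_3w_3+c_4w_4 . \]
Pass to a subsequence along which the blow-ups at both $r_j$ and $R_j$ converge.
By (\ref{eq:c34}) we can choose $i$ such that, for large $j$,
\begin{equation}\label{eq:I}
|I_j(r_j)|\le C_1\,r_j\,\omega_j(r_j)^{1-k},\qquad|I_j(R_j)|\ge C_1^{-1}R_j\,\omega_j(R_j)^{1-k}.
\end{equation}

\medskip\noindent\emph{Almost conservation.}
On $\partial B_\rho(y_j)$, the equation $(E_{\eps_j})$ in nondivergence form and (\ref{eq:ann}) give
\[ \big|\tr\big(D^2H_j(Du_j)D^2u_j\big)\big|\le|f_j|+C|Du_j|+C\rho|D^2u_j|\le C . \]
The assumption $\alpha(\eps_jy_j)\ge\beta$ implies $\beta(k-1)\le1$, and so $1-\beta k\ge-\beta>-1$.
By (\ref{eq:dtheta}), (\ref{eq:ann}) and the second inequality in (\ref{eq:omega}),
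\[ |I_j(R_j)-I_j(r_j)|\le C\int_{r_j}^{R_j}\rho\,\omega_j(\rho)^{-k}d\rho\le\frac C{1-\beta}\,R_j^2\,\omega_j(R_j)^{-k}. \]
Since $R_j/\omega_j(R_j)\to0$ by (\ref{eq:small}), this is $o(|I_j(R_j)|)$.
Thus (\ref{eq:I}) yields $(\omega_j(r_j)/\omega_j(R_j))^{k-1}\le2C_1^2\,r_j/R_j$ for large $j$.
As $k\to k_i(x_0)>1$ and $1/(k-1)\ge\beta$, we obtain
\[ \omega_j(r_j)\le C_2\Big(\frac{r_j}{R_j}\Big)^\beta\omega_j(R_j). \]
For $L>C_2$ this contradicts (\ref{eq:omega}), and the proof of Theorem \ref{th:surf} is complete.

\end{document}
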